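\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normB}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Mean-Field Limit of Bosons with Subcritical\\
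Two-Body Interaction, to All Orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gas of $N$ bosons with coupling constant $1/N$ follows the Hartree equation when $N$ is large. We show that the Heisenberg-picture dynamics of bounded observables can be expanded around the Hartree dynamics to every order in $1/N$, in operator norm and for all times. In $d$ dimensions we allow any pair potential in $L^r+L^\infty$ with $r>d/2$ and $r\ge1$. This includes $\pm|x|^{-\gamma}$ in three dimensions for all $0<\gamma<2$. The delta interaction on the line is covered as well. For factorized initial states we obtain a full expansion of the reduced density matrices, and in particular the optimal rate $1/N$, uniformly on the unit sphere of $L^2$. The exponent $d/2$ cannot be lowered.
\end{abstract}

\section{Introduction}

In a gas of many weakly coupled bosons, each particle sees mainly the average of the forces exerted by the others. For the Hamiltonian
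\[
H_N=\sum_{i=1}^N h_i+\frac1N\sum_{i<j}w(x_i-x_j),\qquad h=-\Delta+v,
\]
this leads to the Hartree equation $\ii\partial_t\psi=h\psi+(w*|\psi|^2)\psi$. One would like to know how accurate this description is, and how its accuracy depends on the singularities of $w$ and on the regularity of the initial state.

The first derivations are due to Hepp \cite{Hepp} and Spohn \cite{Spohn}, and for the Coulomb potential to Erd\H{o}s and Yau \cite{EY}. For the initial state $\psi^{\otimes N}$, Rodnianski and Schlein \cite{RS} proved that the reduced density matrices converge at the rate $N^{-1/2}$. The optimal rate $1/N$ was obtained by Erd\H{o}s and Schlein \cite{ES} for regular potentials, by Chen, Lee and Schlein \cite{CLS} for the Coulomb potential, and by Chen, Lee and Lee \cite{CLL} for $w\in L^2(\R^3)+L^\infty(\R^3)$, hence for $|x|^{-\gamma}$ with $\gamma<3/2$. The last two results require $\psi\in H^1$. Knowles and Pickl \cite{KP} reached $w\in L^r(\R^3)+L^\infty(\R^3)$ with $r>6/5$, at slower rates and for regular data. For the delta interaction on the line, Rosenzweig \cite{Ro} obtained the rate $N^{-1/6}$ for $\psi\in H^2$, and convergence for $\psi\in L^2$ if the $N$-body state is mollified. Expansions to all orders in $1/N$ were found by Paul and Pulvirenti \cite{PP} and by Bo{\ss}mann, Petrat, Pickl and Soffer \cite{BPPS}, for bounded interactions.

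Our starting point is the work of Fr\"ohlich, Knowles and Schwarz \cite{FKS}. For $v,w\in L^{3,\infty}(\R^3)+L^\infty(\R^3)$ they proved a Egorov-type theorem: as $N\to\infty$, Wick quantization commutes with time evolution. Since this holds in operator norm, no assumption on the state is needed. For short times they obtained a full expansion in $1/N$. For long times only the leading order survives their iteration, and the rate for $\psi\in L^2$ is $N^{-\beta}$, with an exponent that deteriorates with time. Related expansions for bounded interactions were studied in \cite{AN,AFP}.

In this paper we show that nothing is lost in the power of $N$ at long times, and we enlarge the class of potentials to
\begin{equation}\label{class}
v,w\in L^r(\R^d)+L^\infty(\R^d),\qquad r>d/2,\quad 1\le r<\infty .
\end{equation}
This is the whole range of exponents in which the Hartree equation is subcritical for the $L^2$-scaling. Our main result, Theorem~\ref{egorov}, is a Egorov-type theorem in operator norm, to all orders in $1/N$ and for all times. Its counterpart for the $p$-particle marginals $\Gamma_N^{(p)}(t)$ of $\ee^{-\ii tH_N}\psi^{\otimes N}$ is Theorem~\ref{marginals}: for every unit vector $\psi\in L^2$ and every $L\ge1$,
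\[
\normB{\Gamma_N^{(p)}(t)-\proj{\psi(t)}^{\otimes p}-\sum_{l=1}^{L-1}N^{-l}\gamma_l^{(p)}(t)}_1
\le\biggl(\frac{CL^4p^4\ee^{C|t|}}{N}\biggr)^L ,
\]
where $C$ depends only on $v$ and $w$. To our knowledge, the case $L=1$ is new for the Coulomb potential with $L^2$ data, and it is new even for smooth data when $w=|x|^{-\gamma}$ on $\R^3$ with $3/2\le\gamma<2$, or $w=\delta$ on $\R$. The expansion to all orders at all times appears to be new already for the Coulomb potential with smooth data.

For $r<d/2$ no estimate of this kind can be uniform in $\psi$ (Proposition~\ref{sharp}). Thus our results do not contain those of \cite{KP} for $6/5<r\le3/2$, which use the regularity of the data. We leave the endpoint $r=d/2$ open.

The proof has four steps.
\begin{itemize}
\item[(1)] Give each particle its own time variable. Each interaction then becomes a small bounded operator on a tensor product of Hilbert spaces. This controls the Dyson series of $n$ particles up to a factor $C^n$.
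\item[(2)] Recover the terms of the Schwinger-Dyson expansion from (1) by binomial inversion. This gives convergence for short times, uniformly in $N$.
\item[(3)] Iterate in time, keeping the loop terms along with the tree terms. The evolved observable is then within $2\ee^{-K}$ of a Wick polynomial of degree $O(K)$, for all $N$ simultaneously.
\item[(4)] Regard the approximants in (3) as polynomials in the coupling constant and the density. They are bounded because the evolution is unitary, and Markov's inequality then bounds each order in $1/N$ by a power of $K$. Termwise estimates would give an exponential of $K$, which is the origin of the exponent $\beta$ in \cite{FKS}.
\end{itemize}

Several of the ideas have a history. The loop expansion, the regrouping of time simplices and the iteration with cutoffs are taken from \cite{FKS}; for the regrouping see also \cite{KM}. Many-time wave functions go back to Dirac \cite{Dirac}, the spaces in (1) are those of Bourgain \cite{Bo}, and we count terms with the normal form of Cartier and Foata \cite{CF}. Step (4) adapts the polynomial method that Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} introduced for random matrices. Our contribution is the estimate in (1)--(2), and the use of the polynomial method for mean-field dynamics, including its form in operator norm.

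The paper is arranged as follows. Section~\ref{sec:setup} fixes the notation and the hypothesis on the interaction. Sections~\ref{sec:SD} and~\ref{sec:conv} carry out steps (1) and (2). Section~\ref{sec:poly} contains the polynomial estimates for step (4). In Section~\ref{sec:MF} we carry out step (3) and prove the main results. Section~\ref{sec:gen} deals with external potentials and with sharpness.

\section{Bose gases: the setup}\label{sec:setup}

Let $\cH$ be a separable Hilbert space and $\cH^{(n)}=P_+\cH^{\otimes n}$ its symmetric tensor power. A \emph{$q$-particle operator} is a bounded operator $b$ on $\cH^{(q)}$. For $n\ge q$ we put
\[
E_nb:=P_+(b\otimes1^{\otimes(n-q)})P_+ ,
\]
an $n$-particle operator. The map $E_n$ is a contraction, and $E_mE_n=E_m$ for $m\ge n$. Write $(n)_q:=n(n-1)\cdots(n-q+1)$. For a \emph{real} parameter $N\ge1$ we associate with $b$ a function on $\cH$ and an operator on Fock space,
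\[
\A(b)(\psi):=\jp{\psi^{\otimes q},b\,\psi^{\otimes q}},\qquad
\wh\A_N(b)\big|_{\cH^{(n)}}:=N^{-q}(n)_q\,E_nb .
\]
The second expression is zero for $n<q$. Let $\mathfrak A$ be the span of the functions $\A(b)$, $q\ge0$. The \emph{degree} of $A\in\mathfrak A$ is the largest $q$ occurring in it. Wick quantization $A\mapsto\wh A_N$ is the linear map that sends $\A(b)$ to $\wh\A_N(b)$. We use the (semi)norms
\[
\norm A_\infty:=\sup_{\norm\psi\le1}|A(\psi)|,\qquad
\norm{\mathbf A}_N:=\max_{n\le N}\norm{\mathbf A|_{\cH^{(n)}}} .
\]
Both $\norm{\A(b)}_\infty$ and $\norm{\wh\A_N(b)}_N$ are at most $\norm b$, and the latter vanishes if $q>N$. For a unit vector $\psi$,
\begin{equation}\label{expect}
\jp{\psi^{\otimes n},\wh\A_n(b)\psi^{\otimes n}}=\pi_q(1/n)\,\A(b)(\psi),\qquad \pi_q(x):=\prod_{j=0}^{q-1}(1-jx).
\end{equation}
If $a$ and $b$ act on $p$ and $q$ particles, Wick's theorem \cite[Section 3]{FKS} gives
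\begin{equation}\label{wick}
\wh\A_N(a)\,\wh\A_N(b)=\sum_{j=0}^{\min(p,q)}N^{-j}\,\wh\A_N(c_j),
\end{equation}
where $c_j$ is a $(p+q-j)$-particle operator independent of $N$, and $\A(c_0)=\A(a)\A(b)$.

We turn to the dynamics. Let $h\ge0$ be self-adjoint on $\cH$, and write $h_{12}:=h_1+h_2$ and $\jp x:=(1+x^2)^{1/2}$. The interaction is a symmetric sesquilinear form $W$ on $\cH^{\otimes2}$, invariant under the exchange of the two particles. Our standing hypothesis is that, for some $0<s<1/2$ and $M<\infty$,
\begin{equation}\label{H}\tag{H}
|\jp{\Phi,W\Psi}|\le M\,\norm{\jp{h_{12}-E}^s\Phi}\,\norm{\jp{h_{12}-E}^s\Psi}
\qquad\text{for all }E\in\R,\ \Phi,\Psi\in D(h_{12}^s).
\end{equation}
Taking $E=0$ shows that $W$ is infinitesimally form bounded by $h_{12}$. Hence the form sum
\[
H_N\big|_{\cH^{(n)}}:=H_0+\frac1N\sum_{1\le i<j\le n}W_{ij},\qquad H_0:=\sum_{i=1}^nh_i,
\]
is self-adjoint. We set $\wh\alpha^t\mathbf A:=\ee^{\ii tH_N}\mathbf A\,\ee^{-\ii tH_N}$. This evolution preserves $\norm\cdot_N$.

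\begin{lemma}\label{examples}
Let $h=-\Delta$ on $L^2(\R^d)$ and $W=w(x_1-x_2)$, where $w$ is real, even and as in \eqref{class}. Then \eqref{H} holds. If $d=1$, one may also take for $w$ a finite even signed measure.
\end{lemma}

\begin{proof}
The bounded part of $w$ is harmless. Let $w\in L^r\cap L^\infty$, $Y:=|w|^{1/2}$ and $\theta:=d/(2r)<1$. H\"older's inequality and the dispersive estimate give $\norm{Y\ee^{\ii t\Delta}Y}\le\norm w_r|4\pi t|^{-\theta}$. Since
\[
\one(|x|\le\mu)\le\frac{2\mu^2}{\mu^2+x^2}=\mu\int\dd t\;\ee^{-\mu|t|-\ii tx},
\]
we get $\norm{Y\,\one(|{-\Delta}-E|\le\mu)}^2\le C\norm w_r\,\mu^\theta$ for all $E$. Fix $s\in(\theta/2,1/2)$. Summing over $\mu=1,2,4,\dots$ yields
\begin{equation}\label{onebody}
\int\dd x\;|w||f|^2\le C\norm w_r\,\norm{\jp{-\Delta-E}^sf}^2 ,
\end{equation}
with $C=C(d,r,s)$. This extends to $w\in L^r$ by monotone convergence. For $d=r=1$ it extends to measures by mollification, because $f$ is then bounded and continuous. Finally, use the coordinates $(x_1\pm x_2)/\sqrt2$ and take the Fourier transform in the first of them. Its kinetic energy merely shifts $E$, so \eqref{H} follows from \eqref{onebody} and the Cauchy-Schwarz inequality.
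\end{proof}

From now on $C$ denotes constants that depend only on $s$ and $M$. We regularize the interaction by
\[
W^\eps:=P^\eps WP^\eps,\qquad P^\eps:=\one(h_{12}\le1/\eps).
\]
The operator $W^\eps$ is bounded and satisfies \eqref{H} with the same $s$ and $M$.

\section{Schwinger-Dyson expansion and binomial inversion}\label{sec:SD}

In this section $W$ is bounded. Put $W(u):=\ee^{\ii uh_{12}}W\ee^{-\ii uh_{12}}$. For a $q$-particle operator $b$, define the \emph{tree} and \emph{loop} operations
\[
\mathsf T_ub:=\ii\sum_{i\le q}P_+[W_{i,q+1}(u),b\otimes1]P_+,\qquad
\mathsf L_ub:=\ii\sum_{i<j\le q}P_+[W_{ij}(u),b]P_+ .
\]
They produce operators on $q+1$ and $q$ particles, respectively. Sorting the pairs $i<j$ by the number of particles they share with $b$, one finds
\[
\ii\Bigl[\sum_{i<j\le n}W_{ij}(u),\,(n)_qE_nb\Bigr]=(n)_{q+1}E_n\mathsf T_ub+(n)_qE_n\mathsf L_ub .
\]
For a $p$-particle operator $a$ with $p\ge1$, and $0\le l\le k$, let
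\[
G_t^{(k,l)}a:=\int_0^t\dd t_1\cdots\int_0^{t_{k-1}}\dd t_k\;\sum \mathsf X^k_{t_k}\cdots\mathsf X^1_{t_1}\bigl(\ee^{\ii tH_0}a\,\ee^{-\ii tH_0}\bigr),
\]
where the sum is over all choices of $\mathsf X^j\in\{\mathsf T,\mathsf L\}$ in which $\mathsf L$ occurs $l$ times. These $(p+k-l)$-particle operators are the $l$-loop terms of \cite[Section 4]{FKS}. For a coupling constant $g\in\mathbb C$ write
\[
U_n(t,g):=\exp\Bigl(-\ii tH_0-\ii tg\sum_{i<j\le n}W_{ij}\Bigr)=\sum_{k\ge0}g^k\,U_n^{(k)}(t).
\]
Iterating Duhamel's formula gives the following identity of entire functions of $g$ on $\cH^{(n)}$:
\begin{equation}\label{SD}
U_n(-t,g)\,(n)_pE_na\;U_n(t,g)=\sum_{k\ge0}g^k\sum_{l=0}^k(n)_{p+k-l}\,E_nG_t^{(k,l)}a .
\end{equation}
We shall not estimate the individual diagrams in $G_t^{(k,l)}$. Instead we read \eqref{SD} backwards.

\begin{lemma}\label{inversion}
Let $q=p+k-l$ and $Y_n:=(n)_p\sum_{k'+k''=k}U_n^{(k')}(-t)\,E_na\;U_n^{(k'')}(t)$. Then
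\[
G_t^{(k,l)}a=\frac1{q!}\sum_{n=p}^q(-1)^{q-n}\binom qnE_qY_n .
\]
\end{lemma}

\begin{proof}
By \eqref{SD}, $Y_n=\sum_j j!\binom njE_ny_j$, where $y_{p+k-l'}:=G_t^{(k,l')}a$. Apply $E_q$, and use $E_qE_n=E_q$ and $\sum_n(-1)^{q-n}\binom qn\binom nj=\delta_{qj}$.
\end{proof}

Only $n\le p+k$ particles occur here. We can therefore afford to lose a factor $C^n$ in estimating $U_n^{(k)}$.

\section{Convergence for subcritical interaction}\label{sec:conv}

Fix $0<|t|\le1$ and put $\eta:=M|t|^{1-2s}$. Unless stated otherwise $W$ is bounded, but no constant will depend on $\norm W$.

\subsection{Smoothing in many time variables}

Rescale the time interval to $[0,1]$ and set $\cW(u):=t\,\one_{[0,1]}(u)\,W(tu)$.

\begin{lemma}\label{smoothing}
Multiplication by $\cW$ maps $H^s(\R;\cH^{\otimes2})$ to $H^{-s}(\R;\cH^{\otimes2})$ with norm at most $C\eta$.
\end{lemma}

\begin{proof}
Since $s<1/2$, multiplication by $\one_{[0,1]}$ is bounded on $H^s$, and we may omit this factor. For $F_1,F_2\in H^s$ let $f_j(u):=\ee^{-\ii uth_{12}}F_j(u)$. The spectral theorem gives
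\[
\int\dd\omega\;\norm{\jp{\omega+th_{12}}^s\hat f_j(\omega)}^2=\norm{F_j}_{H^s}^2 .
\]
By Plancherel's theorem, $t\int\dd u\,\jp{F_1,W(tu)F_2}=t\int\dd\omega\,\jp{\hat f_1,W\hat f_2}$. Now apply \eqref{H} with $E=-\omega/t$, and use $\jp{h_{12}+\omega/t}\le|t|^{-1}\jp{\omega+th_{12}}$.
\end{proof}

\begin{remark}\label{singularW}
Let $W$ be any form satisfying \eqref{H}. The operators $\cW^\eps$ built from $W^\eps$ are uniformly bounded, and $\cW^\eps=P^\eps\cW^{\eps'}P^\eps$ for $\eps'<\eps$. Moreover $P^\eps\to1$ strongly on $H^{\pm s}(\R;\cH^{\otimes2})$. Hence there is a unique bounded $\cW:H^s\to H^{-s}$ with $\cW^\eps=P^\eps\cW P^\eps$. It obeys the same bound, and $\cW^\eps\to\cW$ strongly.
\end{remark}

Lemma~\ref{smoothing} loses $2s$ derivatives. One time integration restores them, but with a common time for all particles it also imposes an order on interactions that have nothing to do with each other. We therefore let each particle carry its own time. Put
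\[
\beta:=\frac{3-2s}4\in\Bigl(\frac12,\frac34\Bigr),\qquad \cX:=H^\beta(\R)\otimes\cH .
\]
Since $\beta>1/2$, the elements of the Hilbert tensor product $\cX^{\otimes n}$ are continuous functions $F:\R^n\to\cH^{\otimes n}$, and
\begin{equation}\label{evaluation}
\sup_\sigma\norm{F(\sigma_1,\dots,\sigma_n)}\le C^n\norm F_{\cX^{\otimes n}} .
\end{equation}
With $\rho(u):=\ee^{-u}\one(u>0)$, define for $F\in\cX^{\otimes2}$
\[
(ZF)(\sigma_1,\sigma_2):=\int\dd u\;\rho(\sigma_1-u)\rho(\sigma_2-u)\,\cW(u)F(u,u).
\]

\begin{lemma}\label{gate}
The operator $Z$ is bounded on $\cX^{\otimes2}$, and $\norm Z\le C\eta$.
\end{lemma}

\begin{proof}
Because $2\beta>1$ and $1/2<2-2\beta<1$, we have
\[
\int\frac{\dd y}{\jp y^{2\beta}\jp{\omega-y}^{2\beta}}\le C\jp\omega^{-2\beta},\qquad
\int\frac{\dd y}{\jp y^{2-2\beta}\jp{\omega-y}^{2-2\beta}}\le C\jp\omega^{4\beta-3}=C\jp\omega^{-2s}.
\]
The Fourier transform of $u\mapsto F(u,u)$ is a constant times $\int\dd y\,\hat F(y,\omega-y)$. By the Cauchy-Schwarz inequality and the first bound, restriction to the diagonal maps $\cX^{\otimes2}$ boundedly into $H^\beta\subset H^s$. Thus $f(u):=\cW(u)F(u,u)$ satisfies $\norm f_{H^{-s}}\le C\eta\norm F_{\cX^{\otimes2}}$. The Fourier transform of $ZF$ is a constant times
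\[
\frac{\hat f(\omega_1+\omega_2)}{(1+\ii\omega_1)(1+\ii\omega_2)} ,
\]
so the second bound gives $\norm{ZF}_{\cX^{\otimes2}}\le C\norm f_{H^{-s}}$.
\end{proof}

For a pair $e=\{i,j\}\subset\{1,\dots,n\}$, let $Z_e$ act as $Z$ on the factors $i$ and $j$ of $\cX^{\otimes n}$. Since these are Hilbert tensor products, $\norm{Z_e}=\norm Z$.

\subsection{Word counting}

A \emph{word} is a sequence $\mathbf e=(e_1,\dots,e_k)$ of pairs in $\{1,\dots,n\}$, its \emph{letters}. Two words are \emph{equivalent} if one arises from the other by repeatedly exchanging adjacent disjoint letters.

\begin{lemma}\label{words}
The words of length $k$ fall into at most $2^n(8n)^k$ equivalence classes.
\end{lemma}

\begin{proof}
We use the normal form of \cite{CF}. The \emph{height} of the $j$-th letter is the largest $m$ for which there are $j_1<\dots<j_m=j$ with $e_{j_i}\cap e_{j_{i+1}}\neq\emptyset$ for all $i<m$. Of two intersecting letters, the later one is strictly higher. Hence sorting by height gives an equivalent word, and letters of equal height are disjoint. The class is therefore determined by the sets $\mathcal E_1,\mathcal E_2,\dots$ of letters of height $1,2,\dots$.

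The nonzero sizes $k_i=|\mathcal E_i|$ form a composition of $k$, for which there are at most $2^k$ choices. To specify $\mathcal E_1$ we select one particle from each of its pairs and then name the partners; this allows at most $2^nn^{k_1}$ choices. Every pair of $\mathcal E_{i+1}$ contains one of the $2k_i$ particles occurring in $\mathcal E_i$. So, given $\mathcal E_i$, there are at most $4^{k_i}n^{k_{i+1}}$ choices for $\mathcal E_{i+1}$. Multiplying these numbers proves the claim.
\end{proof}

\subsection{Proof of convergence}

\begin{lemma}\label{dyson}
For all $n\ge1$ and $k\ge0$ we have $\norm{U_n^{(k)}(t)}\le C^n(Cn\eta)^k$.
\end{lemma}

\begin{proof}
The Dyson expansion reads
\begin{equation}\label{dysonwords}
\ii^k\ee^{\ii tH_0}U_n^{(k)}(t)=\sum_{\mathbf e}\int_{0<u_1<\dots<u_k<1}\dd u\;\cW_{e_k}(u_k)\cdots\cW_{e_1}(u_1).
\end{equation}
For $\Phi\in\cH^{\otimes n}$ put $F_\Phi(\sigma):=\ee^{-\sum_i|\sigma_i|}\Phi$. Then $\norm{F_\Phi}_{\cX^{\otimes n}}\le C^n\norm\Phi$. For $\sigma\in[0,1]^n$, let $\Omega(\mathbf e,\sigma)$ be the set of $u\in[0,1]^k$ such that
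\[
u_j<u_{j'}\ \text{ if }j<j'\text{ and }e_j\cap e_{j'}\ne\emptyset,\qquad u_j<\sigma_i\ \text{ if }i\in e_j .
\]
By induction on $k$,
\begin{equation}\label{circuit}
(Z_{e_k}\cdots Z_{e_1}F_\Phi)(\sigma)=\ee^{-\sum_i\sigma_i}\int_{\Omega(\mathbf e,\sigma)}\dd u\;\cW_{e_k}(u_k)\cdots\cW_{e_1}(u_1)\Phi .
\end{equation}
Indeed, if $e_k=\{i,j\}$, then $Z_{e_k}$ replaces $\sigma_i$ and $\sigma_j$ by $u_k$, multiplies by $\ee^{2u_k-\sigma_i-\sigma_j}\cW_{e_k}(u_k)$, and integrates over $0<u_k<\min(\sigma_i,\sigma_j)$.

Take $\sigma=(1,\dots,1)$. Up to a null set, $\Omega(\mathbf e,\sigma)$ is a disjoint union of simplices, one for each rearrangement of the letters that keeps any two intersecting letters in their order. These rearrangements produce exactly the words equivalent to $\mathbf e$. Each such word is produced once, since equal letters intersect. Moreover $\cW_e(u)$ and $\cW_{e'}(u')$ commute if $e\cap e'=\emptyset$. The integral in \eqref{circuit} is thus the contribution of the whole class $[\mathbf e]$ to \eqref{dysonwords}, and
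\begin{equation}\label{representation}
\ii^k\ee^{\ii tH_0}U_n^{(k)}(t)\Phi=\ee^n\sum_{[\mathbf e]}(Z_{e_k}\cdots Z_{e_1}F_\Phi)(1,\dots,1).
\end{equation}
The claim follows from \eqref{evaluation} and Lemmas~\ref{gate} and~\ref{words}.
\end{proof}

We can now drop the assumption that $W$ is bounded.

\begin{lemma}\label{short}
Assume \eqref{H}. For $|t|\le1$ and any $p$-particle operator $a$, the operators $G_t^{(k,l)}a$ built from $W^\eps$ converge strongly as $\eps\to0$. Their limits, denoted by the same symbol, satisfy
\begin{equation}\label{Gbound}
\norm{G_t^{(k,l)}a}\le C_1^p\,(C_1\eta)^k\,(p+k-l)^l\,\norm a
\end{equation}
with $C_1=C_1(s)\ge1$. Let $\tau\in(0,1]$ satisfy $C_1M\tau^{1-2s}\le1/4$. Then, for $|t|\le\tau$ and real $N\ge1$,
\begin{equation}\label{geometric}
\sum_{l:\;p+k-l\le N}N^{-l}\norm{G_t^{(k,l)}a}\le C_1^p\,2^{-k}\norm a ,
\end{equation}
and, with convergence in $\norm\cdot_N$,
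\begin{equation}\label{shortexp}
\wh\alpha^t\wh\A_N(a)=\sum_{k\ge0}\sum_{l=0}^kN^{-l}\,\wh\A_N\bigl(G_t^{(k,l)}a\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be bounded and $q=p+k-l$. The constants in Lemmas~\ref{smoothing}--\ref{dyson} depend only on $s$. Lemmas~\ref{inversion} and~\ref{dyson} and $q!\ge(q/\ee)^q$ give
\[
\norm{G_t^{(k,l)}a}\le\frac{2^q}{q!}\,q^p(k+1)\,C^{2q}(Cq\eta)^k\norm a\le(2\ee C^2)^q(2C\eta)^k\,q^l\,\norm a .
\]
Since $q\le p+k$, this is \eqref{Gbound}. Each of the at most $k+1$ terms in \eqref{geometric} is then bounded by $C_1^p4^{-k}\norm a$. Equation \eqref{shortexp} is \eqref{SD} with $g=1/N$. The limit $\eps\to0$ is taken in Appendix~\ref{app}.
\end{proof}

\section{Separation of the orders in $1/N$}\label{sec:poly}

This section does not involve the dynamics. We use Markov's inequality: a polynomial $f$ of degree at most $D$ satisfies, on any compact interval $I$,
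\begin{equation}\label{markov}
\sup_I\norm{f'}\le\frac{2D^2}{|I|}\sup_I\norm f .
\end{equation}
The classical statement concerns real polynomials. It extends to coefficients in a Banach space by applying real parts of linear functionals. Throughout, $D\ge1$ is an integer.

The next lemma is a variant of \cite[Lemma 4.2]{CGTV} and \cite[Lemma 4.1]{MS}. The passage from a grid to an interval goes back to \cite{EZ}.

\begin{lemma}\label{scalar}
Let $f(x)=\sum_jf_jx^j$ have degree at most $D$, let $n_0\ge4D^2$ be an integer, and suppose that $|f(1/n)|\le\delta$ for all integers $n\ge n_0$. Then $|f_j|\le2\delta(2D^2n_0)^j/j!$. If $x>0$ and $|f(x)|\le\delta$, then for all $L\ge1$
\[
\Bigl|f(x)-\sum_{j<L}f_jx^j\Bigr|\le7\delta\,(2D^2n_0x)^L .
\]
\end{lemma}

\begin{proof}
Let $S$ be the maximum of $|f|$ on $[0,1/n_0]$. Each point of this interval is within $n_0^{-2}$ of a point $1/n$ with $n\ge n_0$. By \eqref{markov}, $S\le\delta+2D^2S/n_0$, so $S\le2\delta$. Repeated use of \eqref{markov} bounds $f_j$. Put $y:=2D^2n_0x$. If $y\le1$, the terms with $j\ge L$ add up to at most $2\ee\delta y^L$. If $y>1$, the same is true of the terms with $j<L$, and $|f(x)|\le\delta y^L$.
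\end{proof}

A \emph{symbol of degree at most $D$} is a sequence $B=(B^{(0)},\dots,B^{(D)})$ in $\mathfrak A$ such that $B^{(l)}$ has degree at most $D-l$. We set $B^{(l)}:=0$ for $l>D$, and
\[
\wh B_N:=\sum_lN^{-l}\,\wh{B^{(l)}}_N,\qquad \norm B_*:=\sup_{N\in[1,\infty)}\norm{\wh B_N}_N .
\]
The coefficients of $B$ may be far larger than $\norm B_*$. The next lemma shows that the cancellations responsible for this take place within each order.

\begin{lemma}\label{separation}
Let $B$ be a symbol of degree at most $D$, and let $N\ge64D^4$ be an integer. Then, for all $l$,
\[
\norm{B^{(l)}}_\infty\le2(32D^4)^l\norm B_*,\qquad
\normB{\wh{B^{(l)}}_N\big|_{\cH^{(N)}}}\le3(32D^4)^l\norm B_* .
\]
\end{lemma}

\begin{proof}
Put $\delta:=\norm B_*$ and $\varrho:=1/(16D^4)$. Let $\mathcal P$ be the space of polynomials in $\lambda$ of degree at most $D$ whose coefficients are $N$-particle operators, with the supremum norm on $[0,1]$. Write $B^{(l)}=\sum_q\A(b_{l,q})$, where $b_{l,q}$ acts on $q$ particles. Define $R_l\in\mathcal P$ and a linear map $\Pi_g$ on $\mathcal P$ by
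\[
R_l(\lambda):=\sum_q\lambda^qE_Nb_{l,q},\qquad \Pi_g\lambda^q:=\lambda(\lambda-g)\cdots(\lambda-(q-1)g).
\]
The polynomial $Q(\lambda,g):=\sum_lg^l(\Pi_gR_l)(\lambda)$ has total degree at most $D$.

We first bound $Q$. If $0<g\le1$ and $n\le\min(N,1/g)$ is a nonnegative integer, then
\begin{equation}\label{grid}
Q(ng,g)=\sum_{l,q}g^{l+q}(n)_qE_Nb_{l,q}=E_N\bigl(\wh B_{1/g}|_{\cH^{(n)}}\bigr),
\end{equation}
which has norm at most $\delta$. Let $S$ be the maximum of $\norm Q$ on $[0,1]\times[0,1/(8D^2)]$. On this rectangle \eqref{markov} gives $\norm{\partial_\lambda Q}\le2D^2S$ and $\norm{\partial_gQ}\le16D^4S$. From any point $(\lambda,g)$ of the rectangle we reach a point covered by \eqref{grid}, by replacing $g$ with $g':=\max(g,1/N)$ and then $\lambda$ with $g'\lfloor\lambda/g'\rfloor$. Hence
\[
S\le\delta+\frac{16D^4}NS+\frac{2D^2}{8D^2}S\le\delta+\frac S2 .
\]
So $S\le2\delta$. Writing $Q=\sum_jg^jQ_j(\lambda)$ and using \eqref{markov} again, we obtain $\norm{Q_j}_{\mathcal P}\le2\delta\varrho^{-j}$.

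Next we bound $\Pi_g$. Differentiation $\partial$ is nilpotent on $\mathcal P$ and has norm at most $2D^2$. For $f\in\mathcal P$ and complex $g\ne0$,
\[
(\Pi_gf)(\lambda)=\bigl((1+g\partial)^{\lambda/g}f\bigr)(0)=\bigl(\ee^{\lambda X_g}f\bigr)(\lambda),\qquad
X_g:=\sum_{j\ge1}\frac{(-g)^j\partial^{j+1}}{j+1},
\]
where $\lambda$ is a fixed number in the exponents. The first equality is checked on monomials with the binomial series. The second follows from $g^{-1}\log(1+g\partial)=\partial+X_g$ and Taylor's formula. For $|g|\le\varrho$ we have $\norm{X_g}\le1/7$, and therefore $\norm{\Pi_g-1}\le1/2$. By Cauchy's estimate, $\Pi_g=1+\sum_{j\ge1}g^j\Pi^{(j)}$ with $\norm{\Pi^{(j)}}\le\varrho^{-j}/2$.

Comparing powers of $g$ in the definition of $Q$ gives
\[
R_j=Q_j-\sum_{l<j}\Pi^{(j-l)}R_l .
\]
By induction, $\norm{R_j}_{\mathcal P}\le2\delta\varrho^{-j}\bigl(1+\frac12\sum_{l<j}2^l\bigr)\le2\delta(2/\varrho)^j$. Both claims follow, because
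\[
B^{(l)}(\sqrt\lambda\,\psi)=\jp{\psi^{\otimes N},R_l(\lambda)\psi^{\otimes N}}\quad\text{for }\norm\psi=1,\qquad
\wh{B^{(l)}}_N\big|_{\cH^{(N)}}=(\Pi_{1/N}R_l)(1).\qedhere
\]
\end{proof}

For states that are not exactly factorized we count, as in \cite{KP}, the particles outside the condensate.

\begin{lemma}\label{concentration}
Let $B$ be a symbol of degree at most $D$, let $\norm\psi=1$, and put $\mathcal N:=\sum_i(1-\proj\psi)_i$. For every integer $N\ge1$ and $\Psi\in\cH^{(N)}$,
\[
\norm{(\wh B_N-B^{(0)}(\psi))\Psi}^2\le\frac{CD^5\norm B_*^2}N\,\jp{\Psi,(\mathcal N+1)\Psi}.
\]
\end{lemma}

\begin{proof}
Put $c:=B^{(0)}(\psi)$. Letting $n\to\infty$ in \eqref{expect} shows that $|c|\le\norm B_*$. Suppose first that $\mathcal N\Psi=j\Psi$ and $\norm\Psi=1$. Then $\Psi=\Psi_N$, where
\[
\Psi_n:=\tbinom nj^{1/2}P_+\bigl(\chi\otimes\psi^{\otimes(n-j)}\bigr),\qquad n\ge j,
\]
and $\chi$ is a symmetric unit vector in $(\psi^\perp)^{\otimes j}$. Let $b$ be a $q$-particle operator. Split each creation and annihilation operator in $\wh\A_n(b)$ into its components along $\psi$ and $\psi^\perp$. Only the terms that preserve $\mathcal N$ contribute to the expectation in $\Psi_n$, so
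\[
\jp{\Psi_n,\wh\A_n(b)\Psi_n}=n^{-q}\sum_{i=0}^q(n-j)_{q-i}\,z_i ,
\]
where the numbers $z_i$ do not depend on $n$ and $z_0=\A(b)(\psi)$. This is a polynomial in $1/n$ of degree at most $q$ with constant term $\A(b)(\psi)$.

By \eqref{wick}, $(\wh B_n-c)^*(\wh B_n-c)$ is the quantization of a symbol of degree at most $2D$ with leading term $|B^{(0)}-c|^2$. Hence $\norm{(\wh B_n-c)\Psi_n}^2=f(1/n)$ for a polynomial $f$ of degree at most $2D$ with $f(0)=0$. Also $f(1/n)\le4\norm B_*^2$ for $n\ge\max(j,1)$. Lemma~\ref{scalar} with $n_0=16D^2+j$ and $L=1$ gives
\[
f(1/N)\le CD^4\norm B_*^2\,(j+1)/N .
\]
For general $\Psi$, let $P_j$ be the spectral projections of $\mathcal N$. Since $\wh B_N$ changes $\mathcal N$ by at most $D$, we have $\norm{(\wh B_N-c)\Psi}^2\le(2D+1)\sum_j\norm{(\wh B_N-c)P_j\Psi}^2$. The claim follows.
\end{proof}

\section{The mean-field limit}\label{sec:MF}

\subsection{The Hartree equation}

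In our setting the Hartree equation is
\begin{equation}\label{hartree}
\ii\partial_t\jp{f,\psi}=\jp{hf,\psi}+\jp{f\otimes\psi,W\,\psi\otimes\psi}.
\end{equation}
We give it a meaning for arbitrary data in $\cH$ by Bourgain's method \cite{Bo}. Let $0<|t|\le1$ and $\mathcal Y:=H^{1-s}((0,1);\cH)$. Since $1-s>1/2$, the elements of $\mathcal Y$ are continuous and $\norm{f\otimes\varphi}_{H^s}\le C\norm f_{H^s}\norm\varphi_{\mathcal Y}$. By Remark~\ref{singularW}, the functional
\[
f\mapsto-\ii\,\jp{f\otimes\varphi_1,\cW\,\varphi_2\otimes\varphi_3}
\]
therefore belongs to $H^{-s}((0,1);\cH)$ for $\varphi_j\in\mathcal Y$. Denote by $\mathcal V(\varphi_1,\varphi_2,\varphi_3)\in\mathcal Y$ its primitive vanishing at $0$. Then
\begin{equation}\label{trilinear}
\norm{\mathcal V(\varphi_1,\varphi_2,\varphi_3)}_{\mathcal Y}\le C|t|^{1-2s}\prod_j\norm{\varphi_j}_{\mathcal Y}.
\end{equation}
We say that $\psi(\cdot)$ solves \eqref{hartree} between $0$ and $t$ if $\varphi(u):=\ee^{\ii uth}\psi(ut)$ lies in $\mathcal Y$ and
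\begin{equation}\label{fixed}
\varphi=\psi(0)+\mathcal V(\varphi,\varphi,\varphi).
\end{equation}
Other intervals are treated by translation. Solutions can be restricted and concatenated, because sharp cutoffs are bounded on $H^{\pm s}$. For bounded $W$, \eqref{fixed} is Duhamel's formula. For the potentials of Lemma~\ref{examples}, $|w|$ also satisfies \eqref{H}. The pairing above is then an absolutely convergent integral, and the nonlinearity is $(w*|\psi|^2)\psi$.

\begin{lemma}\label{flow}
For every initial datum $\psi\in\cH$, equation \eqref{hartree} has a unique global solution, and $\norm{\psi(t)}=\norm\psi$. If $\tau=\tau(s,M)$ in Lemma~\ref{short} is small enough, then for $|t|\le\tau$, $\norm\psi\le1$ and every $p$-particle operator $a$,
\begin{equation}\label{tree}
\A(a)(\psi(t))=\sum_{k\ge0}\A\bigl(G_t^{(k,0)}a\bigr)(\psi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{trilinear}, the right side of \eqref{fixed} is a contraction on a ball of $\mathcal Y$ if $|t|$ is small in terms of $s$, $M$ and an upper bound for $\norm\psi$. This gives a local solution. It depends real-analytically on $\psi$, by the implicit function theorem. For any $\varphi\in\mathcal Y$, the norm of $\varphi(\delta\,\cdot)$ stays bounded as $\delta\to0$. Hence \eqref{trilinear} also gives uniqueness.

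The solutions $\varphi^\eps$ for $W^\eps$ are fixed points of uniform contractions, so
\[
\norm{\varphi^\eps-\varphi}_{\mathcal Y}\le C\norm{(\mathcal V^\eps-\mathcal V)(\varphi,\varphi,\varphi)}_{\mathcal Y}\longrightarrow0
\]
by Remark~\ref{singularW}. For bounded $W$ the norm is conserved, since $\jp{\psi^{\otimes2},W\psi^{\otimes2}}$ is real. Conservation passes to the limit, and the solution is global.

Choose $\tau$ so that the contraction argument applies to $\norm\psi\le2$, and let $W$ be bounded. Along a solution,
\[
\partial_u\,\A(b)\bigl(\ee^{\ii uh}\psi(u)\bigr)=\A(\mathsf T_ub)\bigl(\ee^{\ii uh}\psi(u)\bigr).
\]
We iterate this identity. Since $\norm{\mathsf T_ub}\le2q\norm W\norm b$ for a $q$-particle operator $b$, the $k$-th remainder is at most $\binom{p+k-1}k(2|t|\norm W)^k\norm\psi^{2(p+k)}\norm a$. This proves \eqref{tree} for small $\norm\psi$. Now let $\norm\psi\le1$ and replace $\psi$ by $x\psi$. Both sides of \eqref{tree} are real-analytic in $x\in(-2,2)$, the right side by \eqref{Gbound}. They agree near $0$, hence at $x=1$. For general $W$ we let $\eps\to0$, using Lemma~\ref{short} and dominated convergence.
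\end{proof}

We fix such a $\tau$, and write $(\alpha^tA)(\psi):=A(\psi(t))$. This evolution preserves $\norm\cdot_\infty$.

\subsection{Iteration in time}

Let $a$ be a $p$-particle operator with $p\ge1$, let $A:=\A(a)$, and let $t\in\R$. Fix an integer $J$ with $2^J\ge4\ee C_1^2$, and put
\[
m:=\max(1,\lceil|t|/\tau\rceil),\qquad\Lambda_0:=pJ^m\le Cp\,\ee^{C|t|}.
\]
For an integer $K\ge1$ let $D_i:=J^ipK$, and define
\begin{equation}\label{AK}
A_K^{(l)}(t):=\sum_{k_1=0}^{D_1-D_0}\cdots\sum_{k_m=0}^{D_m-D_{m-1}}\ \sum_{\substack{l_1+\dots+l_m=l\\0\le l_i\le k_i}}
\A\Bigl(G_{t/m}^{(k_m,l_m)}\cdots G_{t/m}^{(k_1,l_1)}a\Bigr).
\end{equation}
These observables are linear in $a$ and independent of $N$. A summand acts on $p+\sum_ik_i-l\ge p$ particles. Hence $A_K(t):=(A_K^{(l)}(t))_l$ is a symbol of degree at most $D_m=\Lambda_0K$.

\begin{lemma}\label{iteration}
Let $\norm a\le1$. For all $K\ge1$ and all real $N\ge1$,
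\[
\norm{\wh\alpha^t\wh A_N-\wh{A_K(t)}_N}_N\le2\ee^{-K},\qquad
\norm{\alpha^tA-A_K^{(0)}(t)}_\infty\le2\ee^{-K}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf Y_i$ be the operator obtained from $\wh A_N$ by applying \eqref{shortexp} $i$ times with time step $t/m$, truncating as in \eqref{AK}. Thus $\mathbf Y_0=\wh A_N$ and $\mathbf Y_m=\wh{A_K(t)}_N$. The operator $\mathbf Y_i$ is a sum of terms $N^{-l}\wh\A_N(b)$, where $b$ acts on at most $D_i$ particles. We may discard the terms with more than $N$ particles, because they and all terms derived from them vanish in $\norm\cdot_N$.

Let $S_i$ be the sum of $N^{-l}\norm b$ over the remaining terms. We have $S_0\le1$, and \eqref{geometric} gives $S_{i+1}\le2C_1^{D_i}S_i$. Since $J\ge2$, it follows that $S_i\le(2C_1)^{D_i}$. The next step omits the terms with $k>(J-1)D_i$. By \eqref{geometric} again,
\[
\norm{\wh\alpha^{t/m}\mathbf Y_i-\mathbf Y_{i+1}}_N\le S_i\,C_1^{D_i}\,2^{-(J-1)D_i}\le\bigl(4C_1^22^{-J}\bigr)^{D_i}\le\ee^{-D_i}.
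\]
As $\wh\alpha^{t/m}$ preserves $\norm\cdot_N$, the total error is at most $\sum_i\ee^{-D_i}\le2\ee^{-K}$. The second estimate follows in the same way from \eqref{tree}, keeping all terms with $l=0$ and using $\norm{G_{t/m}^{(k,0)}b}\le C_1^{D_i}2^{-k}\norm b$.
\end{proof}

Put $B_1:=A_1(t)$ and $B_K:=A_K(t)-A_{K-1}(t)$ for $K\ge2$. For $\norm a\le1$, Lemma~\ref{iteration} shows that
\begin{equation}\label{increments}
B_K\text{ is a symbol of degree at most }\Lambda_0K,\qquad\norm{B_K}_*\le8\ee^{-K}.
\end{equation}
We shall apply Section~\ref{sec:poly} to each $B_K$, and sum the results using
\begin{equation}\label{gamma}
\sum_{K\ge1}K^j\ee^{-K}\le\ee\int_0^\infty\dd x\;x^j\ee^{-x}\le\ee\,j^j,\qquad j=1,2,\dots.
\end{equation}

\subsection{A Egorov-type theorem to all orders}

In the three theorems below we assume only \eqref{H}, and
\[
\Lambda:=C_2\,p\,\ee^{C_2|t|},
\]
where $C_2$ is a sufficiently large constant depending only on $s$ and $M$.

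\begin{theorem}\label{egorov}
Let $a$ be a $p$-particle operator with $\norm a\le1$, let $A=\A(a)$, and let $t\in\R$. The observables $A_K^{(l)}(t)\in\mathfrak A$ of \eqref{AK} satisfy
\[
\norm{\alpha^tA-A_K^{(0)}(t)}_\infty\le2\ee^{-K}
\]
and, for all integers $K,L\ge1$ and $N\ge(\Lambda K)^4$,
\begin{equation}\label{main}
\normB{\Bigl(\wh\alpha^t\wh A_N-\sum_{l=0}^{L-1}N^{-l}\,\wh{A_K^{(l)}(t)}_N\Bigr)\Big|_{\cH^{(N)}}}\le2\ee^{-K}+\biggl(\frac{(L\Lambda)^4}N\biggr)^L .
\end{equation}
For each $l$, the functions $A_K^{(l)}(t)$ converge uniformly on the unit ball as $K\to\infty$.
\end{theorem}

\begin{remark}
The last term of \eqref{main} does not depend on $K$. The choice $K=\lceil L\log N\rceil$ therefore gives a total error $O(N^{-L})$ at every fixed time. The bound still tends to zero for $|t|\le c\log N$ if $c$ is small. The choice $L=1$, $K=\lceil\log(2/\eps)\rceil$ gives the error $\eps+C/N$ of the main theorem of \cite{FKS}, where for large $N$ the constant is now independent of $\eps$. In \cite{FKS} the particle number is $n=\nu N$. This case reduces to ours on replacing $W$ by $\nu W$, since $\wh\A_N(b)=\nu^q\wh\A_n(b)$ for a $q$-particle operator $b$.
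\end{remark}

\begin{proof}[Proof of Theorem \ref{egorov}]
By Lemma~\ref{iteration} it remains to estimate the orders $l\ge L$ of $A_K(t)=B_1+\dots+B_K$. For large $C_2$ we have $N\ge64(\Lambda_0K)^4$. Lemma~\ref{separation}, \eqref{increments} and \eqref{gamma} give
\begin{align*}
\sum_{j=1}^K\sum_{l\ge L}N^{-l}\normB{\wh{B_j^{(l)}}_N\big|_{\cH^{(N)}}}
&\le\sum_{j=1}^K24\,\ee^{-j}\sum_{l\ge L}\biggl(\frac{32\Lambda_0^4j^4}N\biggr)^l\\
&\le48\sum_{j\ge1}\ee^{-j}\biggl(\frac{32\Lambda_0^4j^4}N\biggr)^L
\le48\,\ee\biggl(\frac{32(4L\Lambda_0)^4}N\biggr)^L .
\end{align*}
This proves \eqref{main}. The first bound of Lemma~\ref{separation} shows that $\sum_j\norm{B_j^{(l)}}_\infty<\infty$, which is the last claim.
\end{proof}

For factorized states the cutoff $K$ disappears from the statement. Given a density matrix $\Gamma_N$ on $\cH^{(N)}$, let $\Gamma_N^{(p)}(t)$ be the $p$-particle marginal of $\ee^{-\ii tH_N}\Gamma_N\ee^{\ii tH_N}$, normalized to have trace one. Then
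\begin{equation}\label{duality}
\tr\bigl(\Gamma_N\,\wh\alpha^t\wh\A_N(a)\bigr)=\pi_p(1/N)\,\tr\bigl(a\,\Gamma_N^{(p)}(t)\bigr).
\end{equation}

\begin{theorem}\label{marginals}
Let $\psi\in\cH$ be a unit vector, $\Gamma_N=\proj\psi^{\otimes N}$, $p\ge1$ and $t\in\R$. There are trace class operators $\gamma_l^{(p)}(t)$, independent of $N$, with $\gamma_0^{(p)}(t)=\proj{\psi(t)}^{\otimes p}$, such that for all $N\ge p$ and $L\ge1$
\begin{equation}\label{rdm}
\normB{\Gamma_N^{(p)}(t)-\sum_{l=0}^{L-1}N^{-l}\gamma_l^{(p)}(t)}_1\le\biggl(\frac{(L\Lambda)^4}N\biggr)^L .
\end{equation}
In particular, $\norm{\Gamma_N^{(p)}(t)-\proj{\psi(t)}^{\otimes p}}_1\le Cp^4\ee^{C|t|}/N$.
\end{theorem}

\begin{proof}
Let $\norm a\le1$. Every term of $B_K$ acts on at least $p$ particles, and $\pi_p$ divides $\pi_q$ for $q\ge p$. By \eqref{expect} there is therefore a polynomial $f_K(x)=\sum_lf_{K,l}x^l$ of degree at most $D:=\Lambda_0K$, linear in $a$, such that
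\[
\pi_p(1/n)\,f_K(1/n)=\jp{\psi^{\otimes n},\wh{(B_K)}_n\,\psi^{\otimes n}}\qquad\text{for all }n\ge1.
\]
For $n\ge p^2$ we have $\pi_p(1/n)\ge1/2$, and hence $|f_K(1/n)|\le16\ee^{-K}$. By Lemma~\ref{iteration} and \eqref{duality},
\[
\tr\bigl(a\,\Gamma_N^{(p)}(t)\bigr)=\sum_Kf_K(1/N),\qquad\A(a)(\psi(t))=\sum_Kf_K(0).
\]
Put $c_l(a):=\sum_Kf_{K,l}$. Lemma~\ref{scalar} with $n_0=4D^2$, together with \eqref{gamma}, gives $|c_l(a)|\le(Cl\Lambda_0)^{4l}$ for $l\ge1$ and
\begin{equation}\label{functional}
\Bigl|\tr\bigl(a\,\Gamma_N^{(p)}(t)\bigr)-\sum_{l<L}N^{-l}c_l(a)\Bigr|
\le112\sum_K\ee^{-K}\biggl(\frac{8\Lambda_0^4K^4}N\biggr)^L\le\biggl(\frac{(CL\Lambda_0)^4}N\biggr)^L
\end{equation}
for $N\ge p^2$. If $p\le N<p^2$, then $y:=(CL\Lambda_0)^4/N\ge1$, and the bounds on $c_l$ show that the left side is at most $(L+1)y^L\le(2y)^L$. So the final bound in \eqref{functional} holds for all $N\ge p$, with a larger $C$.

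It remains to show that the bounded linear functionals $c_l$ are given by trace class operators. By \eqref{functional} with $L=l+1$, $c_l$ is the norm limit of the functionals
\[
N^l\Bigl(\tr\bigl(\,\cdot\;\Gamma_N^{(p)}(t)\bigr)-\sum_{j<l}N^{-j}c_j\Bigr).
\]
The trace class embeds isometrically, as a closed subspace, in the dual of the bounded operators. By induction $c_l=\tr(\,\cdot\;\gamma_l^{(p)}(t))$, and \eqref{functional} becomes \eqref{rdm}.
\end{proof}

Finally, condensation is propagated for arbitrary states, with no condition on their energy.

\begin{theorem}\label{general}
Let $\Gamma_N$ be any density matrix on $\cH^{(N)}$, let $\psi\in\cH$ be a unit vector, and put $\delta_N:=1-\jp{\psi,\Gamma_N^{(1)}(0)\psi}$. Then, for $1\le p\le N$ and $t\in\R$,
\[
\norm{\Gamma_N^{(p)}(t)-\proj{\psi(t)}^{\otimes p}}_1\le\Lambda^{5/2}\,(\delta_N+1/N)^{1/2}.
\]
\end{theorem}

\begin{proof}
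Let $\norm a\le1$. By Lemma~\ref{iteration} we have, on $\cH^{(N)}$,
\[
\wh\alpha^t\wh\A_N(a)-\A(a)(\psi(t))=\sum_K\Bigl(\wh{(B_K)}_N-B_K^{(0)}(\psi)\Bigr).
\]
Note that $\tr(\Gamma_N\mathcal N)=N\delta_N$. By Lemma~\ref{concentration} and the Cauchy-Schwarz inequality, the expectation of the $K$-th term in $\Gamma_N$ has modulus at most $C\ee^{-K}(\Lambda_0K)^{5/2}(\delta_N+1/N)^{1/2}$. Sum over $K$, and use \eqref{duality} and $1-\pi_p(1/N)\le\min(1,p^2/N)\le pN^{-1/2}$.
\end{proof}

\section{Some generalizations and limitations}\label{sec:gen}

We first add an external potential. Since $L^{3,\infty}(\R^3)\subset L^2+L^\infty$, the following lemma covers all the potentials of \cite{FKS}.

\begin{lemma}
Let $w$ be as in Lemma~\ref{examples}, let $v$ be real and as in \eqref{class}, and let $h$ be the form sum $-\Delta+v$, shifted by a constant so that $h\ge0$. Then \eqref{H} holds, and hence so do Theorems~\ref{egorov}, \ref{marginals} and~\ref{general}.
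\end{lemma}

\begin{proof}
Absorb the constant in $v$, and put $h^0:=-\Delta_1-\Delta_2$ and $V:=v(x_1)+v(x_2)$. By Lemma~\ref{examples} and \eqref{onebody}, both $W$ and $V$ satisfy \eqref{H} relative to $h^0$, with some common $s$ and $M$. Let $Y:=\jp{h^0-E}^s$ and $z:=E+\ii\mu$ with $\mu\ge1$. Then
\[
\norm{Y(h^0-z)^{-1}Y}\le\mu^{2s-1},\qquad\norm{Y^{-1}VY^{-1}}\le M .
\]
If $M\mu^{2s-1}\le1/2$, the resolvent identity gives $\norm{Y(h_{12}-z)^{-1}Y}\le2\mu^{2s-1}$. Taking the imaginary part, we find
\[
\norm{Y\,\one(|h_{12}-E|\le\mu)}^2\le2\mu\,\norm{Y(h_{12}-z)^{-1}Y}\le4\mu^{2s}.
\]
A dyadic sum shows that $Y\jp{h_{12}-E}^{-s'}$ is bounded uniformly in $E$ for $s<s'<1/2$. Thus $W$ satisfies \eqref{H} relative to $h_{12}$, with exponent $s'$.
\end{proof}

Next, we check that the rate $1/N$ is attained. Let $p=1$, $|t|\le\tau$ and $\Gamma_N=\proj\psi^{\otimes N}$, and replace $W$ by $\kappa W$ with $|\kappa|\le1$. This multiplies $G_t^{(k,l)}$ by $\kappa^k$. Subtract \eqref{tree} from the expectation of \eqref{shortexp}, and use \eqref{Gbound}, $G_t^{(1,1)}a=0$ and $|1-\pi_q(1/N)|\le q^2/N$. The result is
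\[
\tr\bigl(a\,\Gamma_N^{(1)}(t)\bigr)-\jp{\psi(t),a\,\psi(t)}=-\frac\kappa N\,\A\bigl(G_t^{(1,0)}a\bigr)(\psi)+O\Bigl(\frac{\kappa^2}N\Bigr).
\]
For $h=-\Delta$, the Coulomb potential and a Gaussian $\psi$, we have $\A(G_t^{(1,0)}a)(\psi)=\ii t\jp{\psi,[w*|\psi|^2,a]\psi}+o(t)$. This is nonzero for suitable $a$ and small $t\neq0$, because $\psi$ is not an eigenvector of $w*|\psi|^2$. For small $\kappa\neq0$ the error is then exactly of order $1/N$.

We end by showing that the exponent $d/2$ in \eqref{class} cannot be lowered. If $1\le r<d/2$, then $|x|^{-\gamma}\in L^r+L^\infty$ for $2<\gamma<d/r$.

\begin{proposition}\label{sharp}
Let $2<\gamma<d$, $h=-\Delta$ and $w=|x|^{-\gamma}$, and define $H_N$ as a sum of nonnegative forms. For every $N\ge2$ and $T,\delta>0$ there are a unit vector $\psi\in C_c^\infty(\R^d)$ and a time $t\in(0,T]$ such that, for $\Gamma_N=\proj\psi^{\otimes N}$,
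\[
\norm{\Gamma_N^{(1)}(t)-\proj\phi}_1\ge2-\delta\qquad\text{for every unit vector }\phi .
\]
\end{proposition}

\begin{proof}
The left side is at least $2-2\norm{\Gamma_N^{(1)}(t)}$, so it suffices to make this operator norm small. Fix a unit vector $f\in C_c^\infty$ and put $V:=N^{-1}\sum_{i<j}w(x_i-x_j)$. The one-particle marginal of $\ee^{-\ii\sigma V}f^{\otimes N}$ has the kernel
\[
f(x)\overline{f(y)}\,\biggl(\int\dd z\;|f(z)|^2\,\ee^{-\ii\sigma(w(x-z)-w(y-z))/N}\biggr)^{N-1}.
\]
For $x\ne y$, the function $z\mapsto w(x-z)-w(y-z)$ is real-analytic and nonconstant on $\R^d\setminus\{x,y\}$. Its critical points form a null set, so it maps $|f|^2\dd z$ to an absolutely continuous measure. By the Riemann-Lebesgue lemma and dominated convergence, the marginal tends to zero in Hilbert-Schmidt norm as $\sigma\to\infty$. Fix $\sigma>0$ such that this norm is less than $\delta/4$.

Now take $\psi(x)=\eps^{-d/2}f(x/\eps)$ and $t=\eps^\gamma\sigma$. A dilation turns $\ee^{-\ii tH_N}\psi^{\otimes N}$ into $\ee^{-\ii\sigma(\eps^{\gamma-2}H_0+V)}f^{\otimes N}$. As $\eps\downarrow0$, the forms $\eps^{\gamma-2}H_0+V$ decrease to the restriction of $V$ to a form core. Monotone convergence of forms \cite[Theorem S.16]{RSI} gives strong resolvent convergence to $V$. The dilated state thus converges to $\ee^{-\ii\sigma V}f^{\otimes N}$, and $\norm{\Gamma_N^{(1)}(t)}\le\delta/2$ for small $\eps$.
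\end{proof}

\appendix
\section{Removal of the cutoff in Lemma \ref{short}}\label{app}

By Remark~\ref{singularW} and the proof of Lemma~\ref{gate}, the operators $Z^\eps$ built from $W^\eps$ are uniformly bounded and converge strongly on $\cX^{\otimes2}$. The same then holds for the $Z_e^\eps$ on $\cX^{\otimes n}$ and for their products. By \eqref{representation}, $U_n^{(k)}(\pm t)$ converges strongly. By Lemma~\ref{inversion}, so does $G_t^{(k,l)}a$. The bounds \eqref{Gbound} and \eqref{geometric} are uniform in $\eps$ and pass to the limit. By dominated convergence, the right side of \eqref{shortexp} converges strongly on each $\cH^{(n)}$ with $n\le N$.

For the left side, write $W-W^\eps=(1-P^\eps)W+P^\eps W(1-P^\eps)$. Then \eqref{H} with $E=0$ gives
\[
\norm{\jp{h_{12}}^{-1/2}(W-W^\eps)\jp{h_{12}}^{-1/2}}\le2M\eps^{1/2-s}.
\]
On $\cH^{(n)}$ the regularized Hamiltonians therefore converge to $H_N$ in norm, as maps from their common form domain to its dual. This implies norm resolvent convergence \cite[Theorem VIII.25]{RSI}, and hence strong convergence of the unitary groups. So \eqref{shortexp} holds for $W$.

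\end{document}
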